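# Drift Velocity of a Tagged Polymer at Arbitrary Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the drift velocity $v$ of a long Rubinstein-Duke chain of $N$ reptons that is pulled at one end by a force $E$. Exact results for long chains were known only in linear response and at infinite force, where $v=1/(3N-5)$. For every $E>0$ we prove that $v=\Delta\tanh E/[N-b+o(1)]$, with explicit functions $\Delta(E)$ and $b(E)$. Hence there is no band collapse at any force, even between long chains that differ by one repton. We also prove a leading-order formula that holds uniformly in $E$ and contains the crossover from linear response at $E\sim N^{-1/2}$.

---

In ordinary gel electrophoresis all long polymers drift at nearly the same speed, so that their bands merge. Barkema and Schütz [1] proposed to avoid this band collapse by applying the force only to a tag at one end. In the repton model of Rubinstein [2] and Duke [3] they found $v\simeq E/(3N^2)$ in linear response, using the diffusion constant of Prähofer and Spohn [4], and $v=1/(3N-5)$ at $E=\infty$. Between these limits the moment equations do not close, and their evidence for long chains was numerical.

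Two approximate theories have appeared since. To describe them, put
$$\theta_0=\frac1{1+2\cosh E},\qquad \Delta=\frac13-\theta_0. \tag{1}$$
Drzewiński, Carlon and van Leeuwen [5] closed the equations by assuming that the drift and curvilinear velocities are equal (see also the review [6]). This gives $v\approx\Delta/(N-5/3+\theta_0e^{E/2})$. Brzank and Schütz [7] treated two-component single-file diffusion with a hydrodynamic ansatz. With the reservoir densities of the present model, their Eq. (33) gives $v\approx\Delta\tanh E/\{(N-1)[1-(1-3\Delta)^{N-1}]\}$. Neither formula was proved, and they disagree at leading order.

Here we solve the problem without a closure assumption. We prove that for every fixed $E>0$
$$\boxed{\,v=\frac{\Delta\tanh E}{N-b(E)+O(N^{-1/20})}\,} \tag{2}$$
where
$$b(E)=\frac53-\frac{\cosh(3E/2)}{\cosh E\,(1+2\cosh E)}-\frac{\cosh E-1}{6\cosh(E/2)\cosh^2E}. \tag{3}$$
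This extends $1/(3N-5)$, including the constant $5$, to finite forces. We also prove that, uniformly in $0<E<\infty$,
$$\boxed{\,v=\frac{\Delta\tanh E}{N\,(1-e^{-3N\Delta})}\left[1+O\!\left(\sqrt{\frac{\ln N}{N}}\right)\right].} \tag{4}$$
Thus the formula of [5] is asymptotically too large by a factor $\coth E$. The ansatz of [7] is correct at leading order, but it misses the shift (3).

We begin by defining the model and computing the rates at which links cross the whole chain. We then find the orientation of these links from an exact identity and an entropy estimate, which gives (4). After that we sharpen the estimate at fixed force to obtain (2). We close with the consequences for separation.

We use the lattice gas form of the model [1]. The $L=N-1$ links are sites, each empty or occupied by one particle of species $a=A$ or $B$, according to the orientation of the link. Particles hop to empty neighboring sites with rate 1, and never pass each other. At site $L$, the *tail*, each species is created (if the site is empty) and annihilated with rate 1. At site 1, the *head*, species $a$ is created with rate $\alpha_a$ and annihilated with rate $\kappa_a$, where
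$$\alpha_A=\kappa_B=q,\qquad \alpha_B=\kappa_A=q^{-1},\qquad q=e^{E/2}. \tag{5}$$
The drift velocity is the difference $v=j^A-j^B$ of the stationary currents.

Stationary averages are written $\langle\cdot\rangle$. We write $n_i^a$ for the occupation numbers, $\eta_i=n_i^A+n_i^B$, $\xi_i=1-\eta_i$ and $n=\sum_i\eta_i$, and we abbreviate
$$m=\tanh E,\qquad M=L-\tfrac23,\qquad \varepsilon=\sqrt{(\ln L)/L}.$$
Throughout, $L$ is large, and $c,C$ are positive constants that may change from line to line. Until (4) is proved, all constants are independent of $E$. Note that $cm^2\le\Delta\le Cm^2$ and $1-q^{-2}\le m$.

The $\eta_i$ do not form a Markov process, because annihilation at the head depends on the species. In the bulk, however, they evolve by *stirring*: each bond has a rate-1 clock that exchanges $\eta_i$ and $\eta_{i+1}$. Let $\eta^\pm$ be one-species processes with the same clocks. Give them creation and annihilation rates $q+q^{-1}$ and $q^{\mp1}$ at the head, and $1+q^{\pm2}$ and $1$ at the tail. These rates are ordered, so the stationary processes can be coupled with $\eta^-\le\eta\le\eta^+$.

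By detailed balance, each of $\eta^\pm$ has independent sites, with density $\rho_\pm=(1+q^{\pm2})/(2+q^{\pm2})$. Since $\rho_-\ge1/2$, Hoeffding's inequality gives
$$\Pr(n\le L/4+1)\le Ce^{-cL}. \tag{6}$$
Also $|\rho_\pm-2/3|\le E$. Fix $K$ and $p$, and suppose $E\le K\varepsilon$. The same inequality shows that, outside a set of probability $L^{-p}$, $\eta$ and $\eta^-$ differ on $O(\varepsilon L)$ sites and
$$\sum_i i\eta_i,\ \ \sum_i(L-i)\eta_i=\frac{L^2}3+O(\varepsilon L^2),\qquad \sum_i(\eta_i-\eta_{i+1})^2=\frac{4L}9+O(\varepsilon L). \tag{7}$$
For the last sum one treats even and odd $i$ separately. The constants in (7) depend on $K$ and $p$.

Following Barkema and Newman [8] and Ref. [5], we label each particle as head-born or tail-born. Head-born particles always lie to the left of tail-born ones. Let $J_+^a$ be the stationary rate at which head-born $a$-particles leave through the tail (*forward crossings*). Let $J_-^a$ be the rate at which tail-born $a$-particles leave through the head (*backward crossings*). Then $j^a=J_+^a-J_-^a$. To compute $J_\pm=J_\pm^A+J_\pm^B$ we use the coordinate
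$$Z=\sum_{\text{head-born}}(i-1+r_a)-\sum_{\text{tail-born}}\left(L-i+\tfrac13\right),\qquad r_a=\theta_0\alpha_a\le\tfrac12, \tag{8}$$
where $i$ and $a$ are the position and species of a particle.

Assign a step $s$ to each move. It is $\pm1$ for a hop to the right or left, $\pm r_a$ for creation or annihilation at the head, and $\mp1/3$ for creation or annihilation at the tail. Every move changes $Z$ by $s$, except that a forward crossing subtracts a further $M+r_a$ and a backward crossing adds this amount. Summing over the allowed moves with their rates $\omega$, we find in every configuration
$$\sum\omega s=(\xi_1-\theta_0)+(\xi_L-\xi_1)+(\tfrac13-\xi_L)=\Delta. \tag{9}$$
The sum $\Gamma=\sum\omega s^2$ exceeds $\sum_i(\eta_i-\eta_{i+1})^2$ by at most 1, so $\Gamma\le L$. For any function $G$, stationarity of $\langle G(Z)\rangle$ reads
$$\begin{aligned}\Big\langle\sum\omega\,[G(Z+s)-G(Z)]\Big\rangle={}&J_+\langle G(Z'+M+r_a)-G(Z')\rangle_+\\&-J_-\langle G(Z')-G(Z'-M-r_a)\rangle_-.\end{aligned} \tag{10}$$
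Here $\langle\cdot\rangle_\pm$ averages over crossings, and $Z'$ is the value of $Z$ just after the crossing. All particles are head-born after a forward crossing, and all are tail-born after a backward one. The choice $G(z)=z$ gives
$$\Delta=\sum_a(M+r_a)(J_+^a-J_-^a), \tag{11}$$
which also follows from the moment equations of [1].

Now take $G(z)=-e^{-z\Delta/L}$. By (9), $\Gamma\le L$ and $e^{-y}\le1-y+y^2$ for $|y|\le1$, the left side of (10) is nonnegative. Since $Z'\ge0$ after a forward crossing, it follows that $J_-\langle e^{-Z'\Delta/L}\rangle_-\le2J_+$.

A backward crossing from a configuration with $n>L/4$ has $Z'\le-cL^2$. Every other backward crossing is an exit from the set where $n\le L/4$ and site 1 holds a tail-born particle. This set is entered only by a hop from site 2 or by annihilation at the tail, so the flux through it is at most $2\Pr(n\le L/4+1)$. Therefore
$$J_-\le2J_+e^{-cL\Delta}+Ce^{-cL}. \tag{12}$$

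We claim that for all forces
$$J_+=\frac{\Delta}{L(1-e^{-x})}\,[1+O(\varepsilon)],\qquad x=3L\Delta. \tag{13}$$
Choose $K$ so large that $E\ge K\varepsilon$ makes both $e^{-x}$ and the factor $2e^{-cL\Delta}$ in (12) at most $1/L$. For such forces (11) gives $\Delta=[L+O(1)]J_++O(Le^{-cL})$, and (13) follows.

For $E<K\varepsilon$ we have $x\le C\ln L$. In (10) take $G'=g$, where
$$g(z)=\frac{1-e^{-\beta(z+L^2/3)}}{\beta},\qquad\beta=\frac{9\Delta}{2L},\qquad\text{so that}\quad \Delta g+\frac{2L}9g'=\frac{2L}9 .$$
Since $|Z|\le L^2$, all terms in (10) are bounded by a fixed power of $L$. Taking $p$ large, we may therefore discard the configurations that violate (7).

In the remaining configurations $Z\ge-L^2/3-C\varepsilon L^2$, so $g'\le C$ and $|g''|\le C\beta$ at all relevant arguments. By Taylor's formula the left side of (10) is $(2L/9)[1+O(\varepsilon)]$. At crossings $Z'=\pm L^2/3+O(\varepsilon L^2)$. Changing $x$ by a factor $1+O(\varepsilon)$ changes $1-e^{-x}$ by at most such a factor, so the right side is
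$$LJ_+g_*[1+O(\varepsilon)]+O(\varepsilon L^3J_-),\qquad g_*=\frac{1-e^{-x}}\beta\ge\frac{cL^2}{1+x}.$$
By (12), $L^2J_-\le CJ_+g_*+Ce^{-cL}$. Hence $J_+g_*=(2/9)[1+O(\varepsilon)]$, which is (13).

In particular $J_+\ge c\max(\Delta/L,L^{-2})$. Then (12) gives $J_-\le CJ_+e^{-cL\Delta}$, and so
$$mJ_-\le CJ_+/\sqrt L,\qquad m^2J_-\le CJ_+/L. \tag{14}$$

We turn to the species of the crossing particles. Let $u(\zeta)$ be the probability that a $B$-particle on site 1 eventually leaves through the tail, given $\zeta=(\xi_2,\dots,\xi_L)$. The species of the other particles do not matter, because none of them can reach the head while this one is present. Put $U_0=\langle\xi_1u\rangle$ and $U_A=\langle n_1^Au\rangle$.

While an $A$-particle is on site 1, let it receive *marks* at rate $q-q^{-1}$, with no effect on the dynamics. An $A$-particle followed until its first mark or its annihilation behaves exactly like a $B$-particle. Let $X_+$ and $X_-$ be the rates at which marked head-born and marked tail-born particles leave through the tail. Then
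$$\begin{gathered}J_+^B=q^{-1}U_0,\qquad J_+^A=qU_0+X_+,\\ X_++X_-=(q-q^{-1})U_A,\qquad J_-^B=J_-^A+X_-.\end{gathered} \tag{15}$$
The first two relations count particles at their creation. The third counts each marked particle at its last mark. The fourth holds because both species are created equally often at the tail, so that $J_-^B$ is also the rate of tail-born $A$-particles that are ever marked or annihilated at the head. The first such event is a mark with probability $1-q^{-2}$. Hence $0\le X_-\le mJ_-$.

From (15) we obtain the exact identities
$$v=(q-q^{-1})(U_0+U_A),\qquad J_++X_-=(q+q^{-1})U_0+(q-q^{-1})U_A, \tag{16}$$
and therefore
$$\frac vm=J_++X_-+\frac{2\,(U_A-q^2U_0)}{q(q^2+1)}. \tag{17}$$
They also give $v=J_+-2J_+^B+X_-$ with $J_+^B\le q^{-2}J_+$. Together with (13) and (14), this already proves (4) for $q^2\ge L$. From now on $q^2\le L$.

The last term of (17) would vanish if the head were in equilibrium. To bound it we compare the stationary state with an explicit reference state. Let $\gamma$ be the root in $(0,1/(3M))$ of
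$$\sum_a\frac{\alpha_a}{\kappa_a+\gamma}=\frac2{1-3M\gamma}. \tag{18}$$
There is exactly one, since the left side decreases from $2\cosh E$ and the right side increases from 2 to infinity. Call the common value $(1-\theta)/\theta$, so that $\theta_0<\theta<1/3$. Define
$$\mu_a=\frac{\theta\alpha_a}{\kappa_a+\gamma},\qquad p_a=\frac{\mu_a}{1-\theta},\qquad\delta=\frac{1/3-\theta}M.$$
Equation (18) gives $p_A+p_B=1$ and $\delta=(1-\theta)\gamma$. Since $1\le\mu_A/\mu_B\le q^4$, we have
$$\alpha_a\theta-\kappa_a\mu_a=\gamma\mu_a=\delta p_a,\qquad 0\le p_A-p_B\le m,\qquad\gamma\le C\Delta/L. \tag{19}$$

For the vacancies we use the steady state of the open symmetric exclusion process. Its moments and its form as a mixture of product measures are known [9,10], and we derive what we need. Start a stirring path from every site, and kill paths at rate 3 on site $L$. Given the paths, choose the $\xi_i$ independently, with mean $\theta$ if the path from $i$ visits site 1 before being killed, and with mean $1/3$ otherwise. Call this law $\nu$. Under $\nu$, site 1 is independent of $\zeta$, whose law we call $\nu'$. Let $\nu''$ be the law given by the same construction on sites $2,\dots,L$, with site 2 in the role of site 1.

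For $S=\{i_1>\dots>i_k\}$ put $\psi_S=\prod_{i\in S}(\xi_i-\frac13)$ and $\Pi(S)=\prod_{l=1}^k(L+\frac43-i_l-l)$. Then
$$\nu(\psi_S)=\frac{(\theta-\frac13)^k\,\Pi(S)}{M(M-1)\cdots(M-k+1)}. \tag{20}$$
To check this, let $\mathcal A$ be the generator of the set of paths. A hop changes one factor of $\Pi$ by $\pm1$. Neighboring paths have equal factors, so their two blocked hops cancel. Killing on site $L$, where the factor is $1/3$, replaces the missing hop to the right. Thus $\mathcal A\Pi(S)=0$ if $1\notin S$, and $\mathcal A\Pi(S)=-\Pi(S\setminus\{1\})$ if $1\in S$. Moreover, $\Pi(S)/[M\cdots(M-k+1)]$ is unchanged when site 1 is removed from $S$. This ratio is therefore the probability that all paths from $S$ visit site 1, which proves (20). The same formula with $M-1$ in the denominator in place of $M$ holds for $\nu''$.

Let $\mathcal L_0$ generate the bulk and tail moves. It acts on $\psi_S$ as $\mathcal A$ acts on $S$. Testing on the basis $\psi_S$, we obtain from (20)
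$$\nu(\mathcal L_0F)=\delta\,\nu''\big(F|_{\xi_1=1}-F|_{\xi_1=0}\big),\qquad\nu'=\nu''+\delta\,\partial_\theta\nu''. \tag{21}$$
Put $R(\zeta)=\nu''(\zeta)/\nu'(\zeta)$. In the construction of $\nu''$, let $W$ be the sum of $(\xi_i-\theta)/[\theta(1-\theta)]$ over the sites that are given mean $\theta$. The second identity in (21) says that $1/R=1+\delta\,\mathbb E[W|\zeta]$. Since $\delta W\ge-\delta M/(1-\theta)\ge-1/3$, we have
$$0<R\le\tfrac32,\qquad|1-R|\le\tfrac32\,\delta\,\big|\mathbb E[W|\zeta]\big|. \tag{22}$$

We extend $\nu,\nu',\nu''$ to two species by giving each particle species $a$ independently with probability $p_a$. If the tail creates species $a$ with rate $2p_a$, these weights factor out of all bulk and tail terms of the master equation. The first identity in (21) then remains true, with the species on an occupied site 1 averaged with weights $p_a$.

The true tail is unbiased, so we *disguise* each tail-born $B$-particle as an $A$-particle, independently with probability $p_A-p_B$. This changes only its appearance. Let $\tilde\pi$ be the stationary law of the apparent configuration. Let $\tilde{\mathcal L}$ be the generator of the model with tail creation rates $2p_a$. Apparent moves have the rates of $\tilde{\mathcal L}$, except that a disguised particle on site 1 has an extra annihilation rate $q-q^{-1}$. Site 1 holds a disguised particle with probability $(p_A-p_B)J_-^B/q\le mJ_-/q$. The extra flux is therefore at most $m^2J_-$.

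We now apply a stationary version of the relative entropy method [11]. Put $f=\tilde\pi/\nu$. Write $f_0,f_A,f_B$ for its values, as functions of sites $2,\dots,L$, when site 1 is empty or shows $A$ or $B$. Define
$$\bar f=\theta f_0+\sum_a\mu_af_a,\qquad\mathcal D=\sum_a\mu_a\,\nu'\big((\sqrt{f_a}-\sqrt{f_0})^2\big),$$
$$V=\langle(1-R)^2\rangle=\nu'\big(\bar f\,(1-R)^2\big)\le1.$$
A configuration with $A$ on site 1 is entered with rate $q$ from the one with site 1 empty, and is left with total rate at most $L+1+q$. As $\mu_A/\theta\le q^2$, this gives $f_0/f_A\le3L^2$. Stationarity of the mean of $\ln f$ therefore implies
$$0\le\tilde\pi(\tilde{\mathcal L}\ln f)+Cm^2J_-\ln L. \tag{23}$$

Apply $y\ln(z/y)\le z-y-(\sqrt z-\sqrt y)^2$ to each move, and keep the square only for moves at the head. Using $\alpha_a\theta\ge\kappa_a\mu_a\ge\mu_a/q$, and then (19) and (21), we find
$$\tilde\pi(\tilde{\mathcal L}\ln f)\le\nu(\tilde{\mathcal L}f)-\frac{2\mathcal D}q=\gamma\sum_a\mu_a\,\nu'\big((1-R)(f_a-f_0)\big)-\frac{2\mathcal D}q.$$
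The Cauchy-Schwarz inequality gives
$$\Big(\sum_a\mu_a|f_a-f_0|\Big)^2\le\frac{2\bar f}\theta\sum_a\mu_a\big(\sqrt{f_a}-\sqrt{f_0}\big)^2. \tag{24}$$
Hence $2\mathcal D/q\le\gamma\sqrt{2\mathcal DV/\theta}+Cm^2J_-\ln L$. With $\theta\ge1/(3q^2)$ we conclude that
$$\mathcal D\le C\big(q^4\gamma^2V+q\,m^2J_-\ln L\big). \tag{25}$$

This controls the last term of (17). We have $U_0=\theta\,\nu'(f_0u)$, while $U_A$ differs from $\mu_A\nu'(f_Au)$ by at most $mJ_-$, because of disguised particles. We use $\mu_A/\theta=q^2/(1+q\gamma)$ and
$$|f_A-f_0|\le2\sqrt{f_0}\,\big|\sqrt{f_A}-\sqrt{f_0}\big|+\big(\sqrt{f_A}-\sqrt{f_0}\big)^2.$$
The Cauchy-Schwarz inequality then yields
$$\Big|U_A-\frac{q^2U_0}{1+q\gamma}\Big|\le2q\sqrt{\mathcal D\langle\xi_1u^2\rangle}+\mathcal D+mJ_-. \tag{26}$$
Since $\langle\xi_1u^2\rangle\le U_0\le J_+$, Eq. (17) gives
$$|v/m-J_+|\le C\big(mJ_-+\gamma J_++q^{-2}\sqrt{\mathcal DJ_+}+q^{-3}\mathcal D\big).$$
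By (14), (19) and (25), $\mathcal D\le CJ_+(q^4+q\ln L)/L$. As $q\le\sqrt L$, the right side is at most $C\varepsilon J_+$. Together with (13), this proves (4).

We now fix $E$ and let all constants depend on it. Then $\gamma$ and $J_+$ are of order $1/L$, and $J_-$ is exponentially small. So far the right side of (26) is $O(L^{-3/2})$, whereas (2) requires $o(L^{-2})$. We will improve the bounds on both factors under the square root.

For both we use an auxiliary process on sites $2,\dots,L$. It evolves by stirring, with $\xi_2$ resampled at rate 1 with mean $\theta$, and $\xi_L$ resampled at rate 3 with mean $1/3$. Its stationary law is $\nu'$. Let $\pi_t$ be its law at time $t$, when it starts from the true stationary law of $\zeta$.

That starting law is invariant if $\theta$ is replaced by $\hat\theta(\zeta)=\Pr(\xi_1=1|\zeta)$, as one sees by summing the true master equation over site 1 and over the species. On $[0,t]$, the path law of this modified process has relative entropy at most $t\langle(\hat\theta-\theta)^2\rangle/\theta$ with respect to that of the auxiliary process. Here we used $\hat\omega\ln(\hat\omega/\omega)-\hat\omega+\omega\le(\hat\omega-\omega)^2/\omega$ for the two flip rates on site 2.

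Now $\hat\theta-\theta$ is the conditional mean of $\theta\sum_a\mu_a(f_0-f_a)/\bar f$ given $\zeta$. By (24), $\langle(\hat\theta-\theta)^2\rangle\le2\theta\mathcal D$. The entropy inequality therefore gives, for every function $F(\zeta)$,
$$\langle F\rangle\le2t\mathcal D+\ln\pi_t(e^F). \tag{27}$$

To estimate $\pi_t$, trace the stirring paths backward from time $t$ to time 0. Let $I$ be the set of sites whose path meets no resampling. Let $I'$ consist of $I$ and the sites whose path is first resampled on site $L$. Standard random walk estimates give
$$\Pr(i\in I)\le Ce^{-ct/L^2},\qquad\Pr(i\in I')\le i/L+Ci/\sqrt t.$$
Both sets obey Liggett's comparison inequality [12]:
$$\Pr(S\subset I)\le\prod_{i\in S}\Pr(i\in I),\qquad\text{and likewise for }I'. \tag{28}$$
Indeed, let $\phi_i$ denote the factors on the right. Their product solves the same evolution equation as the left side, with an additional nonnegative source $(\phi_i-\phi_{i+1})^2\prod_{j\in S\setminus\{i,i+1\}}\phi_j$ for each neighboring pair in $S$.

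First take $t=CL^2\ln L$, with $C$ so large that $\sum_i\Pr(i\in I)\le1$. By (28), $\mathbb E\,\theta^{-2|I|}\le C$. Condition on all clocks, extended to the infinite past. The stationary auxiliary process then has a product law, and the conditional version of $\pi_t$ has density at most $\theta^{-|I|}$ with respect to it. By Cauchy-Schwarz, $\pi_t(F)\le C\nu'(F^2)^{1/2}$ for every $F$.

Given the paths that define $\nu''$, $W$ is a sum of at most $L$ independent, bounded, centered variables. Thus $\mathbb E\,e^{cW^2/L}\le C$, and also $1/R\le C$. With (22) and Jensen's inequality, $\nu'(e^{2cL(1-R)^2})\le C$ for small $c$. We put $F=cL(1-R)^2$ in (27) and use (25):
$$cLV\le C+C\mathcal DL^2\ln L\le C+CV\ln L.$$
Therefore $V\le C/L$, and (25) improves to
$$\mathcal D\le CL^{-3}. \tag{29}$$

The second improvement is
$$\langle u^2\rangle\le CL^{-11/10}. \tag{30}$$
To prove it, put $\ell=\lceil L^{3/5}\rceil$ and $T=L^{7/6}$. Consider the true two-species dynamics on sites $1,\dots,\ell$, with a closed right end. Let $w(\xi_2,\dots,\xi_\ell)$ be the probability that, in this short chain, a $B$-particle starting on site 1 is still present at time $T$.

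Run the short and the full chain with the same clocks. Except with probability $C\ell e^{-c\ell^2/T}$, no stirring path of the short chain visits both site 1 and site $\ell$ before time $T$. In that case the two chains make the same moves at the head as long as the chosen particle is present. Its rank from the left is one plus the net number of creations at the head. This rank is at most the number of occupied paths that have visited site 1. These paths all lie to the left of $\ell$, so the particle does too, and it cannot reach the tail before time $T$. Hence
$$u\le w+C\ell\,e^{-cL^{1/30}}. \tag{31}$$

The short chain is reversible with respect to the product measure $\lambda$ that gives $A$, vacancy and $B$ the probabilities $\theta_0q^2$, $\theta_0$ and $\theta_0q^{-2}$. Run it in equilibrium. Consider the event that at time $\tau$ site 1 holds a $B$-particle which is present throughout $[\tau-T,\tau+T]$. By reversibility and the Markov property, its probability is $\theta_0q^{-2}\lambda(w^2)$.

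For $0\le\tau\le T$, all these events concern the same particle, namely the leftmost of those present throughout $[0,T]$. The total time that any given $B$-particle spends on site 1 exceeds $y$ with probability at most $e^{-qy}$. The maximum of these times over the at most $\ell$ initial particles thus has mean at most $1+\ln\ell$. Integrating over $\tau$, we obtain
$$\lambda(w^2)\le C(\ln L)/T. \tag{32}$$

To transfer (32) to the driven chain, take $t=\ell^3$. Let $\varphi$ be the density of $\pi_t$ with respect to $\lambda$ for the variables $\xi_2,\dots,\xi_\ell$. For $S\subset\{2,\dots,\ell\}$ put $\hat\varphi(S)=\pi_t\big(\prod_{i\in S}(\xi_i-\theta_0)\big)$. Given the clocks, the sites outside $I'$ are independent with mean $\theta$, and $\theta=\theta_0+O(1/L)$ by (18). So (28) gives
$$|\hat\varphi(S)|\le\prod_{i\in S}\big[\theta-\theta_0+\Pr(i\in I')\big]\le(C\ell^{-1/2})^{|S|}.$$
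The hypercontractive inequality for product measures [13] states that, for $p>2$,
$$\|\varphi\|_{L^p(\lambda)}^2\le\sum_SC_p^{|S|}\hat\varphi(S)^2,$$
where $C_p$ depends only on $p$ and $\theta_0$. Here the right side is at most $(1+C/\ell)^\ell\le C$. Hölder's inequality with $p=21$ and $w\le1$ gives
$$\pi_t(w^2)\le C\lambda(w^2)^{20/21}\le CL^{-10/9}\ln L.$$
By (27) and (29), $\langle w^2\rangle\le2t\mathcal D+2\pi_t(w^2)\le CL^{-11/10}$. With (31) this proves (30).

Inserting (29) and (30) in (26), we arrive at
$$U_A=q^2(1-q\gamma)\,U_0+O(L^{-41/20}). \tag{33}$$
This is the relation needed to close the equations. By (15) and (16), $U_0=qJ_+/(q^4+1)+O(L^{-2})$ and $J_+^B=J_+/(q^4+1)+O(L^{-2})$. Equations (11) and (17) become
$$\Delta=J_+\left[M+\theta_0\frac{\cosh(3E/2)}{\cosh E}\right]+O(L^{-2}),$$
$$\frac vm=J_+\left[1-\frac{\gamma}{2\cosh(E/2)\cosh E}\right]+O(L^{-41/20}).$$
Finally, $M\gamma=\Delta/(1-\theta_0)+O(1/L)$, where $\Delta/(1-\theta_0)=(\cosh E-1)/(3\cosh E)$. Dividing the first equation by the second and using $M=N-5/3$ gives $m\Delta/v=N-b(E)+O(N^{-1/20})$. This proves (2) and (3).

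For separation, the relevant quantity is the travel time per unit distance, $1/v$. By (2), at every fixed force
$$\frac1{v(N+1)}-\frac1{v(N)}\longrightarrow\frac1{\Delta\tanh E}>0.$$
The velocity is thus strictly decreasing in $N$ for long chains, and consecutive lengths have asymptotically equally spaced travel times. A leading-order formula alone would not imply this. The ratio of the drift velocity to the curvilinear velocity $J_+-J_-$ tends to $\tanh E$. This corrects the closure of [5], and it agrees with the ratio $q^4$ of the two link orientations observed numerically there.

Equation (4) also locates the end of linear response. For $E=y/\sqrt N$ it gives
$$\frac{3N^2v}{E}\longrightarrow\frac{y^2/3}{1-e^{-y^2/3}}.$$
There are therefore three regimes: $v\simeq E/(3N^2)$ for $E\ll N^{-1/2}$, then $v\simeq E^3/(9N)$ for $N^{-1/2}\ll E\ll1$, and $v\simeq1/(3N)$ for $E\gg1$.

Some questions remain open. We have not computed the diffusive width of a band, which determines how long an experiment must run. The exponent $1/20$ in (2) is unlikely to be optimal. By contrast, the numerical corrections of order $N^{-1/2}$ at weak force [5] suggest that only the logarithm can be removed from (4).

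In summary, we have proved a formula for the velocity of a long end-pulled repton chain that is uniform in the force, and we have found its first finite-length correction at every fixed force. Within this model, the absence of band collapse predicted in [1] holds for all $E>0$.
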